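\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\la{\lambda}
\def\up{\upsilon}
\def\fS{\mathfrak S}
\def\sB{\mathcal B}
\def\sH{\mathcal H}
\def\sO{\mathcal O}
\def\sQ{\mathcal Q}
\def\bc{\mathbf c}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\rk{\leq_{\mathrm{rk}}}
\def\ol{\overline}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[Cells and closure order]{Cells and closure order for symplectic orbits\\ on a vector and a flag}
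\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures of Henderson and Trapa on the orbits of $\Sp_{2n}(\C)$ on pairs consisting of a vector and a complete flag in $\C^{2n}$. The intersection cohomology complexes of these orbits form a basis of a module over the Hecke algebra of $\fS_{2n}$. We prove, for every $n$, that this is a $W$-graph basis whose descent sets, cells and cell modules are given by the exotic Robinson--Schensted correspondence, as conjectured. Moreover, the correspondence identifies each cell, together with its edge weights, with a Kazhdan--Lusztig left cell of $\fS_{2n}$. On the other hand, the conjectured description of the orbit closures is false for every $n\geq3$. We determine the closure order by a new rank criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steinberg \cite{St} obtained the Robinson--Schensted correspondence by labelling the components of a conormal variety in two ways. The same correspondence describes the Kazhdan--Lusztig cells of the symmetric group \cite{KL}. By the work of Garfinkle \cite{Ga} and Trapa \cite{Tp}, conormal geometry also describes the cells of the Lusztig--Vogan module \cite{LV} attached to the action of $K=\Sp(V)$ on the variety $\sB$ of all complete flags in a symplectic space $V$ of dimension $2n$.

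Motivated by Kato's exotic Springer theory \cite{Ka} and Travkin's mirabolic correspondence \cite{Tv}, Henderson and Trapa \cite{HT} replaced $\sB$ by $V\times\sB$. Their \emph{exotic Robinson--Schensted correspondence} attaches to each $K$-orbit a bipartition $(\mu;\nu)$ and a standard tableau $T$ of shape $\mu+\nu$. They conjectured in \cite[Conj.~4.1]{HT} that the intersection cohomology basis of the associated Hecke module is a $W$-graph basis, that $T$ gives the descent set of a vertex, that $(\mu;\nu)$ gives its cell, and that this cell affords the irreducible module labelled by $\mu+\nu$. They also conjectured in \cite[(2.5)]{HT} that the closure order on the orbits is the restriction of Magyar's order \cite{Mag} on the $\GL(V)$-orbits in $V\times\sB\times\sB$. They checked both statements for $n=2$, and we know of no published result on either for larger $n$.

We prove the first conjecture for all $n$ (Theorem \ref{main}), and we go further by determining the $W$-graph of every cell (Theorem \ref{graph}). The second conjecture fails as soon as $n\geq3$ (Corollary \ref{false}). The reason is that, for a vector $v$ and a flag $V_\bullet$, Magyar's order does not control the rank of the symplectic form on $(V_i+\C v)\times(V_j+\C v)$. We show that these ranks, together with the ranks on $V_i\times V_j$, give the true order (Theorem \ref{closure}).

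For the cells we use the principle, familiar from primitive ideals \cite{BB}, that the image of the singular support under a moment map is constant on a cell. This alone is not enough. Several bipartitions have the same sum $\mu+\nu$, and singular supports can be reducible already for Schubert varieties of type $A$ \cite{Wi}. We therefore use the finer map introduced in \cite{HT}, prove only a triangular relation for its images, and finish by counting. For the closure order we use an induction along projective lines in the manner of Richardson and Springer \cite{RS}. The answer, a conjunction of two Bruhat type conditions, resembles the description by Colarusso and Evens \cite{CE} of the orbits of a Borel subgroup of $\GL_{m-1}$ on the flag variety of $\GL_m$.

Here is the plan. In \S2, we collect the results of \cite{HT} that we need. The closure order is determined in \S3. In \S4, we compute the action of the generators of the Hecke algebra and identify the descent sets. The triangular relation is established in \S5. It is applied in the last section to find the cells and their $W$-graphs.

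\smallskip
\noindent
{\bf Some notations.} Throughout, $N=2n$, varieties are complex, and $[a,b]$, $[a,b)$ are intervals of integers. For a partition $\la$ of $k$, we write $\la'$ for its transpose and $\SYT(\la)$ for the set of standard tableaux of shape $\la$. The corresponding irreducible $\C\fS_k$-module is $S^\la$, so that $S^{(1^k)}$ is the sign module. The dominance order is denoted by $\unlhd$. For a standard tableau $T$, let $\Des(T)$ be the set of $i$ such that $i+1$ is in a lower row than $i$, and let $\sh_k(T)$ be the shape formed by the entries $1,\ldots,k$.

\section{The symplectic orbits and their conormal varieties}

Let $V$ be an $N$-dimensional space with a symplectic form $\langle\ ,\ \rangle$. Put $K=\Sp(V)$ and $X=V\times\sB$, where $\sB$ consists of all flags $V_\bullet=(V_i)_{i\in[0,N]}$ with $\dim V_i=i$.

\begin{defi}
For $z=(v,V_\bullet)\in X$ and $i,j\in[0,N]$, let
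$$\begin{aligned}
r_z(i,j)&=\text{the rank of $\langle\ ,\ \rangle$ on }V_i\times V_j,\\
r^+_z(i,j)&=\text{the rank of $\langle\ ,\ \rangle$ on }(V_i+\C v)\times(V_j+\C v).
\end{aligned}$$
Set $e_z(i,j)=0$ if $v\in V_i^\perp+V_j$, and $e_z(i,j)=1$ otherwise.
\end{defi}

The following classification is due to Matsuki \cite{Mat}; see \cite[Props.~2.2, 2.4]{HT}.

\begin{prop}\label{orbits}
The group $K$ has finitely many orbits on $X$, and all stabilisers are connected. Two points lie in the same orbit if and only if they have the same functions $r$ and $e$.
\end{prop}

We denote the orbits by $\sO_x$ $(x\in\Xi)$ and write $r_x,r_x^+,e_x$ for the functions attached to any point of $\sO_x$. The set $\Xi$ is called $R'_{2n}$ in \cite{HT}.

For $i\in[1,N)$, let $p_i:X\to X_i$ be the $\mathbb P^1$-bundle which forgets $V_i$. Its fibres will be called \emph{$i$-lines}. The set $p_i^{-1}p_i(\ol{\sO_x})$ is closed, irreducible and $K$-stable. Hence we may define $i*x\in\Xi$ and $\tau(x)\subseteq[1,N)$ by
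\begin{equation}\label{star}
\ol{\sO_{i*x}}=p_i^{-1}p_i(\ol{\sO_x}),\qquad \tau(x)=\{i\mid i*x=x\}.
\end{equation}
If $i\notin\tau(x)$, then $\dim\sO_{i*x}>\dim\sO_x$. Since $K$ is transitive on the $i$-lines meeting $\sO_x$, each of them meets $\sO_{i*x}$ in a dense open subset.

Using the symplectic form and the trace form, we identify
$$T^*X=\{(v,u,V_\bullet,\xi)\in V\times V\times\sB\times\operatorname{End}(V)\mid \xi V_i\subseteq V_{i-1}\text{ for all }i\geq1\}.$$
Such a covector annihilates the tangent space of the $i$-line if and only if $\xi V_{i+1}\subseteq V_{i-1}$. The pullbacks of one covector of $X_i$ to the points of an $i$-line all have the same $(v,u,\xi)$. Consider the proper map
$$\pi:T^*X\longrightarrow V\times V\times\operatorname{End}(V),\quad(v,u,V_\bullet,\xi)\longmapsto(v,u,\xi).$$
Let $\Lambda_x$ be the closure of the conormal bundle of $\sO_x$, and let $Y=\bigcup_{x\in\Xi}\Lambda_x$.

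Let $\sQ$ be the set of pairs of partitions $b=(\mu;\nu)$ such that
$$|\mu|+|\nu|=N,\qquad \mu_1-\mu_2+\mu_3-\cdots=\nu_1-\nu_2+\nu_3-\cdots,$$
and put $\la(b)=\mu+\nu$. Let $Z_b$ consist of the $(v,u,\xi)\in\pi(Y)$ such that $\xi$ has Jordan type $\la(b)$ on $V$ and Jordan type $(\mu_2+\nu_1,\mu_3+\nu_2,\ldots)$ on $V/\C[\xi]v$. For $T\in\SYT(\la(b))$, let $Y_b^T$ be the subset of $Y\cap\pi^{-1}(Z_b)$ on which $\xi|_{V_k}$ has Jordan type $\sh_k(T)$ for every $k$.

\begin{prop}[{\cite[Cor.~3.8, Thm.~3.9, Cor.~3.12]{HT}}]\label{eRS}\leavevmode
\begin{itemize}
\item[(1)] The sets $Z_b$ $(b\in\sQ)$ are nonempty, irreducible and locally closed, and they partition $\pi(Y)$.
\item[(2)] Each $Y_b^T$ is irreducible and locally closed of dimension $\dim X$. It is a fibre bundle over $Z_b$ with fibres of dimension $\sum_k(k-1)\la(b)_k$.
\item[(3)] There is a bijection
$$\Xi\longrightarrow\{(b,T)\mid b\in\sQ,\ T\in\SYT(\la(b))\},\quad x\longmapsto(b(x),T(x)),$$
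such that $\Lambda_x$ is the closure of $Y_{b(x)}^{T(x)}$.
\end{itemize}
\end{prop}

The bijection in (3) is the exotic Robinson--Schensted correspondence. Note that $\pi(\Lambda_x)=\ol{Z_{b(x)}}$, and that $\dim Z_b$ depends only on $\la(b)$.

\section{A rank criterion for the closure order}

For $x,y\in\Xi$, define
$$y\rk x\iff r_y(i,j)\leq r_x(i,j)\ \text{ and }\ r^+_y(i,j)\leq r^+_x(i,j)\ \text{ for all }i,j\in[0,N].$$
We first check that this relation is antisymmetric.

\begin{lemm}\label{separate}
For every point of $X$, we have
$$r^+(i,j)=r(i,j)+e(i,j)+e(j,i).$$
Moreover, the functions $r$ and $r^+$ determine the $K$-orbit.
\end{lemm}

\begin{proof}
By symmetry, we may assume $i\leq j$. Choosing bases of $V_i$ and $V_j$, we see that $r^+(i,j)$ is the rank of a bordered matrix $\left(\begin{smallmatrix}A&\beta\\ \gamma&0\end{smallmatrix}\right)$, where $A$ has rank $r(i,j)$. The column $\beta$ lies in the column space of $A$ exactly when $e(i,j)=0$. The row $\gamma$ lies in the row space of $A$ exactly when $e(j,i)=0$. Row and column operations now give the formula, unless both numbers vanish. In that case, $v\in v'+V_i$ for some $v'\in V_j^\perp$. Replacing $v$ by $v'$ changes neither $V_i+\C v$ nor $V_j+\C v$, and $v'$ is orthogonal to both spaces. So $r^+(i,j)=r(i,j)$, as required.

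Since $V_j^\perp+V_i\subseteq V_i^\perp+V_j$, we have $e(i,j)\leq e(j,i)$. Thus the sum of these two numbers determines each of them, and Proposition \ref{orbits} applies.
\end{proof}

\begin{lemm}\label{line}
Let $i\in[1,N)$ and $x,y\in\Xi$.
\begin{itemize}
\item[(1)] If $y\rk x$, then $i*y\rk i*x$.
\item[(2)] Let $z\in\sO_y$, and let $z'\neq z$ be a point of the $i$-line through $z$. Then
$r_{i*y}=\max(r_z,r_{z'})$ and $r^+_{i*y}=\max(r^+_z,r^+_{z'})$, entry by entry.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\rho$ stand for $r$ or $r^+$, and let $P$ be an $i$-line. The entries $\rho(a,j)$ with $a,j\neq i$ are constant on $P$. We claim that, for each $j\neq i$,
\begin{equation}\label{offdiag}
\rho(i,j)\leq\min\{\rho(i-1,j)+1,\ \rho(i+1,j)\}\quad\text{on }P,
\end{equation}
and that equality fails at no more than one point of $P$.

If $\rho=r$, let $\varphi:V\to V_j^*$ be given by the form. If $\rho=r^+$, let $\varphi$ be the similar map to $(V_j+\C v)^*$, followed by the quotient by the image of $\C v$. In both cases, $\varphi$ is constant along $P$, and $\rho(a,j)=\dim\varphi(V_a)+\delta$, where $\delta\in\{0,1\}$ depends neither on $a$ nor on the point of $P$. Consider the surjection
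$$V_{i+1}/V_{i-1}\longrightarrow\varphi(V_{i+1})/\varphi(V_{i-1}).$$
If it is zero, then $\rho(i-1,j)=\rho(i,j)=\rho(i+1,j)$ everywhere. Otherwise $\rho(i,j)=\rho(i-1,j)+1$, except when $V_i/V_{i-1}$ is the kernel. This proves the claim.

Next, $\rho(i,i)$ is the rank of an alternating form, so it is even, and it exceeds $\rho(i,i-1)$ by $0$ or $1$. Hence
\begin{equation}\label{diag}
\rho(i,i)=2\lceil\rho(i,i-1)/2\rceil.
\end{equation}

By the claim, the symmetry of $\rho$ and \eqref{diag}, every entry of $\rho_{i*x}$ is a nondecreasing function of the entries of $\rho_x$, and this function does not depend on $x$. This gives (1). For (2), observe that, for each $j\neq i$, equality holds in \eqref{offdiag} at one of the two points $z,z'$. The entry $(i,i)$ is then covered by \eqref{diag}.
\end{proof}

\begin{theo}\label{closure}
For $x,y\in\Xi$, we have $\sO_y\subseteq\ol{\sO_x}$ if and only if $y\rk x$.
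\end{theo}

\begin{proof}
The condition is necessary because ranks are lower semicontinuous. We prove that it is sufficient, for all $x$ at once, by descending induction on $\dim\sO_y$. Assume $y\rk x$.

Suppose first that $\tau(y)=[1,N)$. Then $\ol{\sO_y}$ is a union of $i$-lines for every $i$, hence a union of sets $\{v\}\times\sB$. As $K$ is transitive on $V\setminus\{0\}$, this closure is $X$ or $\{0\}\times\sB$. In the former case, $x\rk y$, and so $x=y$ by Lemma \ref{separate}. In the latter case, take $(v,V_\bullet)\in\sO_x$. By Lemma \ref{separate}, $(tv,V_\bullet)\in\sO_x$ for $t\neq0$, and therefore $z=(0,V_\bullet)\in\ol{\sO_x}$. Since $z\in\ol{\sO_y}$, we have $r_x=r_z\leq r_y\leq r_x$. Thus $r_z^+=r_z=r_y=r_y^+$ and $z\in\sO_y$, as desired.

Suppose now that $i\notin\tau(y)$ for some $i\in[1,N)$. Choose $z\in\sO_y$, and let $P$ be the $i$-line through $z$. By Lemma \ref{line}(1) and induction,
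$$P\subseteq\ol{\sO_{i*y}}\subseteq\ol{\sO_{i*x}}=p_i^{-1}p_i(\ol{\sO_x}).$$
So $P$ contains a point $z'$ of $\ol{\sO_x}$. If $z'=z$, we are done. If $z'\neq z$, then the ranks at both points are bounded by those of $x$, and Lemma \ref{line}(2) gives $i*y\rk x$. A second use of the induction hypothesis yields $z\in\ol{\sO_{i*y}}\subseteq\ol{\sO_x}$.
\end{proof}

We now compare this with the conjecture in \cite[(2.5)]{HT}. For $(v,V_\bullet)\in\sO_x$, let $\sO_x^{\GL}\subseteq V\times\sB\times\sB$ be the $\GL(V)$-orbit of $(v,V_\bullet,V^\perp_{N-\bullet})$. By \cite[(2.4)]{HT}, the conjecture reads
\begin{equation}\label{conj}
\sO_y\subseteq\ol{\sO_x}\iff\sO_y^{\GL}\subseteq\ol{\sO_x^{\GL}}.
\end{equation}
Magyar's rank criterion \cite{Mag} states that, among triples $(v,U_\bullet,U'_\bullet)$ with $v\neq0$, one triple degenerates to another if and only if none of the numbers $\dim(U_a+U'_b)$ and $\dim(U_a+U'_b+\C v)$ increases. Now $\dim(V_j+V_i^\perp)=N-i+r(i,j)$. So, for orbits with nonzero vectors, the right hand side of \eqref{conj} is equivalent to
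\begin{equation}\label{Magyar}
r_y\leq r_x\quad\text{and}\quad r_y+e_y\leq r_x+e_x.
\end{equation}

\begin{coro}\label{false}
The equivalence \eqref{conj} is false for every $n\geq3$.
\end{coro}

\begin{proof}
Given a fixed-point-free involution $\sigma\in\fS_N$, choose a basis $f_1,\ldots,f_N$ of $V$ with $\langle f_a,f_b\rangle\neq0$ exactly when $b=\sigma(a)$. Let $V_i$ be spanned by $f_1,\ldots,f_i$. Then $r(i,j)=\#\{a\leq i\mid\sigma(a)\leq j\}$. Also, $e(i,j)=1$ exactly when $\langle f_a,v\rangle\neq0$ for some $a\leq i$ with $\sigma(a)>j$. Define two orbits by
$$\begin{aligned}
x:&\quad\sigma=(1\,2)(3\,4)(5\,6)\,\sigma_0,&\quad v&=f_2+f_6,\\
y:&\quad\sigma=(1\,4)(2\,5)(3\,6)\,\sigma_0,&\quad v&=f_5,
\end{aligned}$$
where $\sigma_0=\prod_{a=4}^n(2a-1\;\,2a)$.

We have $r_x(i,j)=\min(i,j)$, except that $r_x(i,i)=i-1$ for odd $i$. These are the largest possible values, so $r_y\leq r_x$. Further,
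$$\begin{aligned}
e_x(i,j)=1&\iff(i\geq1\text{ and }j\leq1)\ \text{ or }\ (i\geq5\text{ and }j\leq5),\\
e_y(i,j)=1&\iff i\geq2\text{ and }j\leq4.
\end{aligned}$$
Thus $e_y(i,j)>e_x(i,j)$ only for $i,j\in[2,4]$. On this square,
$$r_x=\begin{pmatrix}2&2&2\\2&2&3\\2&3&4\end{pmatrix},\qquad
r_y=\begin{pmatrix}0&0&1\\0&0&1\\1&1&2\end{pmatrix}.$$
Hence \eqref{Magyar} holds. However, Lemma \ref{separate} gives $r_x^+(2,4)=2$ and $r_y^+(2,4)=3$, so that $\sO_y\not\subseteq\ol{\sO_x}$.
\end{proof}

\begin{remark}
For $n=3$, the two orbits above are $x=\ol{56}34\ol{12}$ and $y=\ol{321}6\ol{5}4$ in the notation of \cite[\S2]{HT}.
\end{remark}

\section{Multiplication formulas in the exotic Hecke module}

Let $L_x$ be the intersection cohomology complex of $\ol{\sO_x}$. Since stabilisers are connected, the $L_x$ $(x\in\Xi)$ are all the simple $K$-equivariant perverse sheaves on $X$. Let $M$ be the split Grothendieck group of the semisimple complexes in the equivariant derived category $D_K(X)$. It is a free $\Z[\up,\up^{-1}]$-module with basis $C_x=[L_x]$, where $\up$ acts by the shift. This is the module $M_K(V\times G/B)$ of \cite[\S4]{HT}.

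The Hecke algebra $\sH$ of $\fS_N$ acts on $M$ by convolution. Its Kazhdan--Lusztig generator $\theta_i$ acts by the functor $p_i^*p_{i*}[1]$, which we also call $\theta_i$. The defining relations of $\sH$ are
\begin{equation}\label{rel}
\begin{gathered}
\theta_i^2=(\up+\up^{-1})\theta_i,\qquad\theta_i\theta_j=\theta_j\theta_i\quad(|i-j|>1),\\
\theta_i\theta_j\theta_i-\theta_i=\theta_j\theta_i\theta_j-\theta_j\quad(|i-j|=1).
\end{gathered}
\end{equation}
Put $m(y,x)=\dim\Hom_{D_K(X)}(L_y,L_x[1])$. Verdier duality shows that $m(y,x)=m(x,y)$. The following formulas are the analogue of those in \cite{KL,LV}, and the argument is a standard one.

\begin{lemm}\label{MF}
For $i\in[1,N)$ and $x\in\Xi$, we have
$$\theta_iC_x=\begin{cases}(\up+\up^{-1})C_x,&\text{ if }i\in\tau(x);\\[1mm]
\displaystyle\sum_{y\,:\,i\in\tau(y)}m(y,x)C_y,&\text{ if }i\notin\tau(x).\end{cases}$$
\end{lemm}

\begin{proof}
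The functor $p_i^*[1]$ is fully faithful on perverse sheaves and preserves simplicity \cite[\S4.2]{BBD}. It therefore gives a bijection from the simple equivariant perverse sheaves $L$ on $X_i$ to the $L_y$ with $i\in\tau(y)$. The first case follows from $p_{i*}p_i^*L\cong L\oplus L[-2]$.

Let $i\notin\tau(x)$. By the decomposition theorem \cite{BBD,BL}, the self-dual complex $p_{i*}L_x$ is a direct sum of complexes $L[d]$ with $L$ simple and $|d|\leq1$. A summand $L[1]$ would give, by adjunction, a nonzero map $p_i^*L[1]\to L_x$. This map would be an isomorphism, contrary to $i\notin\tau(x)$. By duality, there is no summand $L[-1]$ either. Thus $p_{i*}L_x$ is perverse. If $L_y=p_i^*L[1]$, then the multiplicity of $L$ in it is
$$\dim\Hom(L,p_{i*}L_x)=\dim\Hom(L_y,L_x[1])=m(y,x).\qedhere$$
\end{proof}

Set $H_i=\up^2-\up\theta_i$ and $q^{1/2}=-\up$. The $H_i$ satisfy the braid relations and $(H_i+1)(H_i-q)=0$. By Lemma \ref{MF},
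\begin{equation}\label{Wgraph}
H_iC_x=\begin{cases}-C_x,&\text{ if }i\in\tau(x);\\[1mm]
qC_x+q^{1/2}\displaystyle\sum_{y\,:\,i\in\tau(y)}m(y,x)C_y,&\text{ if }i\notin\tau(x).\end{cases}
\end{equation}
This says that $(\Xi,\tau,m)$ is a $W$-graph in the sense of \cite{KL}. We label modules by the convention of \cite{KL}. Thus, at $\up=1$, the transposition $s_i=(i,i+1)$ acts as $1-\theta_i$, and a vertex with $\tau(x)=[1,N)$ affords the sign module.

\begin{prop}\label{descent}
For $i\in[1,N)$ and $x\in\Xi$, the following are equivalent:
\begin{itemize}
\item[(a)] $i\in\tau(x)$;
\item[(b)] $i\in\Des(T(x))$;
\item[(c)] $\xi V_{i+1}\subseteq V_{i-1}$ at every point of $\Lambda_x$.
\end{itemize}
\end{prop}

\begin{proof}
Write $b=b(x)$ and $T=T(x)$, and let $c_a$ be the column of $T$ containing $a$. Condition (b) means $c_{i+1}\leq c_i$. On the dense open subset $Y_b^T$ of $\Lambda_x$, we have
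\begin{equation}\label{ker}
\dim(V_k\cap\ker\xi^c)=\#\{a\leq k\mid c_a\leq c\}.
\end{equation}

(a)$\Rightarrow$(b). The variety $\Lambda_x$ is the pullback of the conormal variety of $p_i(\ol{\sO_x})$. So it is a union of projective lines along which only $V_i$ varies. One of these lines meets $Y_b^T$ in a dense open subset. Along it, let $F_c$ be the image of $V_{i+1}\cap\ker\xi^c$ in the plane $V_{i+1}/V_{i-1}$; it does not depend on $V_i$. If $c_i<c_{i+1}$, then \eqref{ker} shows that $F_{c_i}$ is one-dimensional and equal to $V_i/V_{i-1}$ at every point of this open subset. This is absurd.

(b)$\Rightarrow$(c). Take a point of $Y_b^T$ and put $c=c_{i+1}$. By \eqref{ker}, there is $g\in V_{i+1}\setminus V_i$ with $\xi^cg=0$. Since $c-1<c_i$, we get
$$\xi g\in V_i\cap\ker\xi^{c-1}=V_{i-1}\cap\ker\xi^{c-1}.$$
Hence $\xi V_{i+1}=\xi V_i+\C\xi g\subseteq V_{i-1}$. This inclusion passes to the closure $\Lambda_x$.

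(c)$\Rightarrow$(a). All conormal vectors of $\sO_x$ annihilate the tangent spaces of the $i$-lines. So the smooth map $\sO_x\to p_i(\sO_x)$ has one-dimensional fibres. It follows that $\dim\sO_{i*x}=\dim\sO_x$, that is, $i*x=x$.
\end{proof}

\section{A triangular relation for singular supports}

The singular support $\Sing(L_x)\subseteq T^*X$ is a union of varieties $\Lambda_y$ with $\sO_y\subseteq\ol{\sO_x}$, and it contains $\Lambda_x$. We define
\begin{equation}\label{Zx}
Z(x)=\pi(\Sing(L_x))=\bigcup_{\Lambda_y\subseteq\Sing(L_x)}\ol{Z_{b(y)}}.
\end{equation}
In particular, $Z_{b(x)}\subseteq Z(x)$.

For $k\in[1,N]$, consider the preorder on $\Xi$ generated by the relations ``$C_y$ occurs in $\theta_iC_x$'' with $i<k$. Its equivalence classes are the \emph{$k$-cells}, and the $N$-cells are the \emph{cells} of the $W$-graph. Dropping the terms outside a $k$-cell $\bc$ in Lemma \ref{MF} defines the cell module of $\bc$. Let $M_\bc$ be the $\C\fS_k$-module obtained from it at $\up=1$.

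\begin{lemm}\label{SS}\leavevmode
\begin{itemize}
\item[(1)] If $C_y$ occurs in $\theta_iC_x$, then every point of $\Sing(L_y)$ is obtained from a point of $\Sing(L_x)$ by changing at most the subspace $V_i$. In particular, $Z(x)$ depends only on the cell of $x$.
\item[(2)] If $\Lambda_y\subseteq\Sing(L_x)$, then $\tau(x)\subseteq\tau(y)$.
\end{itemize}
\end{lemm}

\begin{proof}
We use \cite[Props.~5.4.4, 5.4.5]{KS}. As $p_i$ is proper, every covector in $\Sing(p_{i*}L_x)$ pulls back into $\Sing(L_x)$ at some point of the corresponding $i$-line. As $p_i$ is smooth, $\Sing(p_i^*F)$ consists of all pullbacks of covectors in $\Sing(F)$. These two facts give (1). If $i\in\tau(x)$, then $L_x=p_i^*L[1]$ for some $L$, so $\xi V_{i+1}\subseteq V_{i-1}$ on $\Sing(L_x)$. Now (2) follows from Proposition \ref{descent}.
\end{proof}

For a partition $\la$ of $k$, put
$$J_\la=[1,k)\setminus\{\la'_1,\ \la'_1+\la'_2,\ \ldots\}.$$
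Let $T_\la$ be the standard tableau obtained by filling $\la$ column by column, so that $J_\la\subseteq\Des(T_\la)$. Call an element $f$ of an $\fS_k$-module \emph{$\la$-alternating} if $s_if=-f$ for all $i\in J_\la$. For a second partition $\kappa$ of $k$, standardisation of tableaux and Young's rule give
\begin{equation}\label{Kostka}
\begin{aligned}
K_{\kappa',\la'}&=\#\{T\in\SYT(\kappa)\mid J_\la\subseteq\Des(T)\}\\
&=\dim\{f\in S^\kappa\mid f\text{ is $\la$-alternating}\}.
\end{aligned}
\end{equation}
This Kostka number is zero unless $\kappa\unlhd\la$, and it is $1$ if $\kappa=\la$. We will also use that the Jordan type of a nilpotent endomorphism can only decrease in the dominance order under specialisation.

\begin{lemm}\label{bound}
Let $\bc$ be a $k$-cell such that $S^\kappa$ is a constituent of $M_\bc$, and let $x\in\bc$. Then, at every point of $\Sing(L_x)$, the Jordan type of $\xi|_{V_k}$ is $\unlhd\,\kappa$.
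\end{lemm}

\begin{proof}
By \eqref{Kostka}, $M_\bc$ contains a nonzero $\kappa$-alternating element $f$. For $i\in J_\kappa$, we have $f=\frac12\theta_if$. So, by Lemma \ref{MF}, every $C_y$ occurring in $f$ satisfies $i\in\tau(y)$. Thus there is $y\in\bc$ with $J_\kappa\subseteq\tau(y)$.

If $\Lambda_{y'}\subseteq\Sing(L_y)$, then $J_\kappa\subseteq\Des(T(y'))$ by Lemma \ref{SS}(2) and Proposition \ref{descent}. Hence $\sh_k(T(y'))\unlhd\kappa$ by \eqref{Kostka}. This proves the assertion for $y$. It passes to $x$ by Lemma \ref{SS}(1), because changing $V_i$ with $i<k$ does not affect $\xi|_{V_k}$.
\end{proof}

For $b\in\sQ$, let $x_b\in\Xi$ correspond to $(b,T_{\la(b)})$. Fix a total order $\leq$ on $\sQ$ such that $b'<b$ in each of the following two cases:
\begin{itemize}
\item[(i)] $\la(b')\unlhd\la(b)$ and $\la(b')\neq\la(b)$;
\item[(ii)] $\la(b')=\la(b)$ and $\dim\sO_{x_{b'}}<\dim\sO_{x_b}$.
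\end{itemize}
This is possible since (i) and (ii) together define a strict partial order.

\begin{prop}\label{TR}
Let $b,b'\in\sQ$. If $Z_{b'}\subseteq Z(x_b)$, then $b'\leq b$.
\end{prop}

\begin{proof}
Put $\la=\la(b)$. Since $Z_{b'}$ is irreducible, \eqref{Zx} provides $y\in\Xi$ with $\Lambda_y\subseteq\Sing(L_{x_b})$ and $Z_{b'}\subseteq\ol{Z_{b(y)}}$. Lemma \ref{SS}(2) and Proposition \ref{descent} give $J_\la\subseteq\Des(T(y))$. Therefore
$$\la(b')\unlhd\la(b(y))\unlhd\la.$$
If $\la(b')\neq\la$, then $b'<b$ by (i).

Assume $\la(b')=\la$. Then $\la(b(y))=\la$ as well, and so $T(y)=T_\la$ by \eqref{Kostka}. Also $\dim Z_{b'}=\dim Z_{b(y)}$, so these two locally closed sets have the same closure. They must then meet, which forces $b(y)=b'$. Hence $y=x_{b'}$ and $\sO_{x_{b'}}\subseteq\ol{\sO_{x_b}}$. Either $b'=b$, or $b'<b$ by (ii).
\end{proof}

\section{The cells and their $W$-graphs}

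We can now prove \cite[Conj.~4.1]{HT}. For $b\in\sQ$, let $\Xi_b=\{x\in\Xi\mid b(x)=b\}$.

\begin{theo}\label{main}
The following hold for every $n\geq1$.
\begin{itemize}
\item[(1)] The basis $\{C_x\mid x\in\Xi\}$ of $M$ is a $W$-graph basis.
\item[(2)] The label of the vertex $x$ is $\Des(T(x))$.
\item[(3)] The cells are exactly the sets $\Xi_b$ with $b\in\sQ$.
\item[(4)] For $b=(\mu;\nu)$, the cell module of $\Xi_b$ is, over $\C(\up)$, the irreducible $\sH$-module labelled by $\mu+\nu$.
\end{itemize}
\end{theo}

\begin{proof}
Parts (1) and (2) are \eqref{Wgraph} and Proposition \ref{descent}. Let $\bc_b$ be the cell of $x_b$. For $y\in\bc_b$, Lemma \ref{SS}(1) gives $Z_{b(y)}\subseteq Z(y)=Z(x_b)$. Thus, by Proposition \ref{TR},
\begin{equation}\label{incl}
\bc_b\subseteq\bigcup_{b'\leq b}\Xi_{b'}.
\end{equation}
In particular, $\bc_b=\bc_{b'}$ implies $b'\leq b$ and $b\leq b'$. So the cells $\bc_b$ are pairwise distinct.

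Put $\la=\la(b)$. The element $C_{x_b}$ of $M_{\bc_b}$ is $\la$-alternating. By \eqref{Kostka}, $M_{\bc_b}$ has a constituent $S^\kappa$ with $\kappa\unlhd\la$. On the other hand, $\xi$ has Jordan type $\la$ at a general point of $\Lambda_{x_b}$, so Lemma \ref{bound} with $k=N$ gives $\la\unlhd\kappa$. Hence $S^\la$ is a constituent of $M_{\bc_b}$, and
$$|\bc_b|\geq\dim S^\la=|\SYT(\la)|=|\Xi_b|.$$
The $\bc_b$ are disjoint and the $\Xi_b$ partition $\Xi$, so all these inequalities are equalities. Consequently, there are no other cells, and $M_{\bc_b}\cong S^\la$. By Tits' deformation theorem, the cell module of $\bc_b$ over $\C(\up)$ is the irreducible module labelled by $\la$.

It remains to show $\bc_b=\Xi_b$, which we do by induction on $b$. If $\bc_{b'}=\Xi_{b'}$ for all $b'<b$, then $\bc_b$ meets none of these sets. Thus \eqref{incl} gives $\bc_b\subseteq\Xi_b$, and the two sets have the same size.
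\end{proof}

We end with the determination of the edge weights inside a cell. As usual, a $W$-graph is regarded as a directed graph, with an arc of weight $m(y,x)$ from $x$ to $y$ whenever $m(y,x)\neq0$ and $\tau(y)\not\subseteq\tau(x)$. The other weights do not enter \eqref{Wgraph}.

By \cite[Thm.~1.4, \S5]{KL}, the left cells of $\fS_N$ affording $S^\la$ have isomorphic $W$-graphs. Let $\Gamma_\la$ be this graph, with its vertices indexed by their insertion tableaux $T\in\SYT(\la)$. By the restriction theorem for left cells \cite{BV}, the $k$-cell of $T$ in $\Gamma_\la$ affords $S^{\sh_k(T)}$.

A $W$-graph is called \emph{admissible} if it is bipartite, its weights are nonnegative integers, and $m(x,y)=m(y,x)$ whenever $\tau(x)$ and $\tau(y)$ are incomparable. Nguyen \cite{Ng} proved that every strongly connected admissible $W$-graph for $\fS_N$ is isomorphic to some $\Gamma_\la$.

\begin{theo}\label{graph}
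For every $b\in\sQ$, the map $x\mapsto T(x)$ is an isomorphism of $W$-graphs from $\Xi_b$ onto $\Gamma_{\la(b)}$.
\end{theo}

\begin{proof}
We first show that the strongly connected graph $\Xi_b$ is bipartite. On its cell module, write $\theta_i=(\up+\up^{-1})E_i+A_i$. Here $E_i$ is the projection onto the span of the $C_x$ with $i\in\tau(x)$, and $A_i$ is the integer matrix of edge weights from Lemma \ref{MF}. The relations \eqref{rel} are preserved by $(\up,\theta_i)\mapsto(-\up,-\theta_i)$. So they also hold for the operators $\theta_i'=(\up+\up^{-1})E_i-A_i$.

Form the double cover $\Xi_b\times\{\pm1\}$, in which every arc changes the second coordinate. Its operators are conjugate to $\theta_i\oplus\theta_i'$. It is therefore an admissible $W$-graph with a reducible module. If $\Xi_b$ were not bipartite, it would contain a directed cycle of odd length, and the double cover would be strongly connected. This contradicts Nguyen's theorem.

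Thus $\Xi_b$ is admissible. By Nguyen's theorem and Theorem \ref{main}(4), there is an isomorphism $\psi:\Xi_b\to\Gamma_\la$, where $\la=\la(b)$. The $k$-cell of $x\in\Xi_b$ then affords $S^{\sh_k(\psi(x))}$. Applying Lemma \ref{bound} to a general point of $\Lambda_x$, we obtain
$$\sh_k(T(x))\unlhd\sh_k(\psi(x))\quad\text{for all }x\in\Xi_b,\ k\in[1,N].$$
Both $T$ and $\psi$ are bijections onto $\SYT(\la)$. So, for fixed $k$, the two sides run through the same multiset of partitions as $x$ varies. Hence equality holds throughout, and $\psi(x)=T(x)$.
\end{proof}

\end{document}
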